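\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof for radial energy-critical NLS]{A short proof of the
exponential spacetime bound for the energy-critical non-linear Schr\"odinger
equation with radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tao's theorem that, in every dimension $n \geq 3$,
radial solutions of $iu_t + \Delta u = |u|^{\frac{4}{n-2}}u$ with energy at most
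$E$ have $L^{2(n+2)/(n-2)}_{t,x}$ norm at most $C\exp(CE^C)$. The main step
applies the rising sun lemma to the Morawetz inequality. This selects a time
from which the entire earlier Duhamel integral can be controlled by the
dispersive estimate. No concentration analysis, induction on energy or
compactness is needed, and all dimensions are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $n \geq 3$. This paper concerns the defocusing non-linear
Schr\"odinger equation
\begin{equation}\label{nls}
 iu_t + \Delta u = F(u), \qquad F(u) := |u|^{\frac{4}{n-2}}u,
\end{equation}
for a function $u : I \times \R^n \to \C$, where $I$ is a time interval. Data of
finite energy
\[
 E(u) := \int_{\R^n} \frac12 |\nabla u(t,x)|^2
 + \frac{n-2}{2n}|u(t,x)|^{\frac{2n}{n-2}}\,dx
\]
give rise to local solutions in
$C^0_t \dot H^1_x \cap L^{2(n+2)/(n-2)}_{t,x}$, and these solutions conserve the
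energy \cite{cw,caz}. The equation is called \emph{energy-critical} because its
symmetries
\begin{equation}\label{scaling}
 u(t,x) \mapsto R^{(n-2)/2} u(t_0 + R^2 t, Rx), \qquad R>0,\ t_0 \in \R,
\end{equation}
do not change $E(u)$. Solutions of small energy are global and scatter. For
large energy, the local theory reduces both assertions to an \emph{a priori}
bound for the $L^{2(n+2)/(n-2)}_{t,x}$ norm.

For radial data, Bourgain \cite{bourgain,bourgain-book} proved such a bound when
$n=3,4$. He combined induction on energy with a localized form of the Morawetz
inequality of Lin and Strauss \cite{ls}. Grillakis \cite{grillakis} gave another
proof of global regularity for $n=3$. Tao \cite{tao} then treated all dimensions,
and replaced Bourgain's tower of exponentials by a single exponential. The
symmetry assumption was later removed in \cite{ckstt,rv,visan}, and the
concentration-compactness method \cite{km,kv} provides a further approach, but
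these arguments do not give bounds of exponential type. As far as we know, the
proof in \cite{tao} has remained the standard route to such bounds; see for
instance its adaptation in \cite{bulut}.

Our purpose is to give a simpler proof of the main result of \cite{tao}. The
powers of the energy are easy to follow in our argument, so we state the result
with an explicit exponent, which we have not tried to optimize.

\begin{theorem}\label{main}
Let $n \geq 3$ and $E>0$, and let $[t_-,t_+]$ be a compact interval. Suppose that
$u \in C^0_t \dot H^1_x \cap L^{2(n+2)/(n-2)}_{t,x}([t_-,t_+] \times \R^n)$ is a
spherically symmetric solution of \eqref{nls} with $E(u) \leq E$. Then
\[
 \|u\|_{L^{2(n+2)/(n-2)}_{t,x}([t_-,t_+] \times \R^n)}
 \leq C \exp(C E^{2\kappa}), \qquad \kappa := \frac{n^2+4n-2}{n-2},
\]
where $C$ depends only on $n$.
\end{theorem}

Global well-posedness and scattering for radial data in $\dot H^1(\R^n)$ follow
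in the usual way \cite{caz,bourgain-book}.

The proof in \cite{tao} cuts time into intervals on which the \emph{solution} has
a fixed small norm, and then counts these intervals. It finds a bubble of mass in
most of them, uses the Morawetz inequality to restrict their lengths, and runs a
combinatorial algorithm to produce many nested bubbles at one time. For
$n \geq 6$ it needs a further argument, based on a Neumann series and Hedberg's
inequality, to compare $u$ with free solutions. None of these steps is used here.

Our argument runs as follows; in this outline we ignore powers of $E$. Let $\mu$
be small. By Hardy's inequality, at any time $t_0$, any range of radii of
logarithmic length about $\mu^{-2}$ contains an $R$ with
$\|u(t_0)\|_{L^2(|x|<R)} \leq \mu R$. Normalize $t_0=0$ and $R=1$, and let
$g(t) := \int |u(t,x)|^{2(n+1)/(n-2)}\,dx$. The Morawetz inequality gives
\[
 \int_{-\tau}^0 g(t)\,dt \lesssim \mu + \tau \qquad \text{for all } \tau .
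\]
Thus $g$ is bounded on average, apart from an excess of size $\mu$. We get rid of
the excess by stepping back in time: the rising sun lemma yields
$t_1 \in [-\mu,0]$ such that \emph{every} average of $g$ over an interval ending
at $t_1$ is bounded. The exponent in $g$ is larger than the one in the potential
energy, so this is a subcritical bound. With the dispersive estimate, it shows
that the Duhamel integral over $[t_-,t_1]$ is small on $[t_1,\mu]$. Hence, if the
free evolution of $u(t_-)$ is small on $[t_1,\mu]$, so is the free evolution of
$u(t_1)$, and so is $u$ itself. We therefore have direct control of $u$ on an
interval, starting at $t_0$, whose length is bounded below. A covering by such
intervals finishes the proof. The smallness is obtained for the \emph{gradient}
of the free evolution, which is why high dimensions cause no trouble.

Most of the ingredients are old. The localized Morawetz inequality, local mass
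conservation, and the use of Hardy's inequality to limit the number of scales
carrying mass come from \cite{bourgain,grillakis}. From \cite{tao} we take the
form of the Morawetz weight, and the idea of comparing $u$, through the
dispersive estimate, with the free evolutions from both ends of $[t_-,t_+]$.
Removing the Morawetz weight by the radial Sobolev inequality is familiar from
the wave equation \cite{gsv}. Restarting the free evolution at a time with a
quiet past is classical in subcritical scattering theory \cite{ls,gv}, and is
used for the critical wave equation in \cite{dl}. Closest in spirit is Tao's
criterion \cite{tao-focusing} for the radial cubic equation in three dimensions,
which deduces scattering from small local mass and underlies the proof of Dodson
and Murphy \cite{dm}. The proof of that criterion handles the recent past by
subcritical Strichartz bounds, which are not available for \eqref{nls}. Our
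contribution is Proposition \ref{restart}, a scale-invariant counterpart of the
criterion in which Riesz's rising sun argument \cite{riesz} takes the place of
those bounds, together with the deduction of Theorem \ref{main} from it.

Apart from energy conservation, we quote only the dispersive estimate, the
original Strichartz estimate, and the inequalities of Sobolev and Hardy.
Everything else is proved below.

\section{Notation and basic estimates}

We write $X \lesssim Y$ or $X = O(Y)$ if $|X| \leq CY$ with $C$ depending only on
$n$. The norm of $L^r(\R^n)$ is $\|\cdot\|_r$, and $L^r_{t,x}(I)$ stands for
$L^r(I \times \R^n)$. Set
\[
 2^* := \frac{2n}{n-2}, \qquad p := \frac{2(n+2)}{n-2}, \qquad
 q := \frac{2(n+2)}{n}.
\]

From now on $u$ is a solution as in Theorem \ref{main}. Increasing $E$ if
necessary, we assume $E \geq 1$. Energy conservation and Hardy's inequality
$\|f/|x|\|_2 \leq \frac{2}{n-2}\|\nabla f\|_2$ give, for all $t \in [t_-,t_+]$,
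\begin{equation}\label{energy}
 \|\nabla u(t)\|_2^2 \leq 2E, \qquad \|u(t)\|_{2^*}^{2^*} \lesssim E, \qquad
 \int_{\R^n} \frac{|u(t,x)|^2}{|x|^2}\,dx \leq 8E .
\end{equation}
Since $u$ is radial, the Cauchy--Schwarz inequality gives the radial Sobolev
bound
\begin{equation}\label{radial}
 |u(t,x)| \leq \int_{|x|}^\infty |\partial_\rho u(t,\rho)|\,d\rho
 \lesssim E^{1/2}|x|^{-(n-2)/2}.
\end{equation}
Note also that $F(u) \in L^2_{t,x}([t_-,t_+])$, because $|F(u)|^2=|u|^p$.

\subsection{Duhamel's formula and Strichartz estimates}

The solution satisfies Duhamel's formula
\begin{equation}\label{duhamel}
 u(t) = e^{i(t-t_1)\Delta}u(t_1)
 - i\int_{t_1}^t e^{i(t-s)\Delta}F(u(s))\,ds,
 \qquad t,t_1 \in [t_-,t_+].
\end{equation}
The propagator $e^{it\Delta}$ is unitary on $L^2$ and obeys the dispersive
estimate
\begin{equation}\label{dispersive}
 \|e^{it\Delta}f\|_r \lesssim |t|^{-n(\frac12-\frac1r)}\|f\|_{r'},
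 \qquad 2 \leq r \leq \infty,\quad t \neq 0,
\end{equation}
where $1/r+1/r'=1$. It also obeys the Strichartz estimates \cite{strichartz,caz}
\begin{equation}\label{strichartz}
 \|e^{it\Delta}f\|_{L^q_{t,x}(\R)} \lesssim \|f\|_2, \qquad
 \Big\|\int_{t_1}^t e^{i(t-s)\Delta}G(s)\,ds\Big\|_{L^q_{t,x}(I)}
 \lesssim \|G\|_{L^{q'}_{t,x}(I)},
\end{equation}
for any interval $I$ containing $t_1$.

If $1/\sigma = 1/p+1/n$, the inequalities of Sobolev and H\"older give
$\|f\|_p \lesssim \|\nabla f\|_\sigma \leq
\|\nabla f\|_2^{2/n}\|\nabla f\|_q^{(n-2)/n}$. Take $f=u(t)$, raise to the power
$p$, and integrate over an interval $I \subseteq [t_-,t_+]$ to obtain
\begin{equation}\label{gn}
 \|u\|_{L^p_{t,x}(I)}^p \lesssim E^{p/n}\|\nabla u\|_{L^q_{t,x}(I)}^q .
\end{equation}

The only perturbative fact we need is a form of the small data estimate of
Cazenave and Weissler \cite{cw}.

\begin{lemma}\label{small}
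There is a constant $0<c_0 \leq 1$, depending only on $n$, such that the
following holds with $\eta := c_0E^{-1/(n-2)}$. If
$[t_1,t_2] \subseteq [t_-,t_+]$ and $u_1(t) := e^{i(t-t_1)\Delta}u(t_1)$
satisfies $\|\nabla u_1\|_{L^q_{t,x}([t_1,t_2])} \leq 2\eta$, then
$\|u\|_{L^p_{t,x}([t_1,t_2])} \leq 1$.
\end{lemma}

\begin{proof}
Let $0<\delta \leq 1$, and suppose that $\|u\|_{L^p_{t,x}(I)} \leq \delta$ for
some $I=[t_1,t'] \subseteq [t_1,t_2]$. For $h \in \R^n$ write
$D_hf := f(\cdot+h)-f$. The function $D_hu$ lies in
$L^\infty_tL^2_x \cap L^p_{t,x}$, and hence in $L^q_{t,x}(I)$, since $2<q<p$ and
$I$ is bounded. We have
\[
 |D_hF(u)| \lesssim (|u(\cdot+h)|+|u|)^{\frac{4}{n-2}}|D_hu|, \qquad
 \frac{1}{q'} = \frac{4}{(n-2)p}+\frac1q .
\]
So \eqref{duhamel}, \eqref{strichartz} and H\"older's inequality give
\[
 \|D_hu\|_{L^q_{t,x}(I)} \leq 2\eta|h|
 + C\delta^{\frac{4}{n-2}}\|D_hu\|_{L^q_{t,x}(I)}.
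\]
Fix $\delta$ so that $C\delta^{4/(n-2)} \leq 1/2$. Absorbing the last term,
dividing by $|h|$ and letting $h \to 0$, we get
$\|\nabla u\|_{L^q_{t,x}(I)} \lesssim \eta$. By \eqref{gn},
\[
 \|u\|_{L^p_{t,x}(I)}^p \lesssim E^{p/n}\eta^q = c_0^q .
\]
If $c_0$ is small, this improves our supposition to
$\|u\|_{L^p_{t,x}(I)} \leq \delta/2$. The norm is continuous in $t'$ and vanishes
at $t'=t_1$, so the bound holds up to $t'=t_2$.
\end{proof}

\subsection{Local mass conservation}

Fix a smooth function $0 \leq \chi \leq 1$ which equals $1$ for $|x| \leq 1/2$
and is supported in $\{|x|<1\}$. Let $m(t) := \|\chi u(t)\|_2$. The identity
$\partial_t|u|^2 = -2\nabla\cdot\Im(\bar u\nabla u)$ gives
\[
 \frac{d}{dt}m(t)^2 = 4\int_{\R^n}\chi\nabla\chi\cdot\Im(\bar u\nabla u)\,dx
 = O(E^{1/2}m(t)),
\]
and therefore
\begin{equation}\label{mass}
 |m(t)-m(s)| \lesssim E^{1/2}|t-s|.
\end{equation}

\subsection{Morawetz inequality}

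For a real weight $a \in C_c^\infty(\R^n)$, let
$M(t) := \int \nabla a\cdot\Im(\bar u\nabla u)\,dx$. With repeated indices
summed, the Morawetz identity reads\footnote{For a smooth solution of
$iw_t+\Delta w=G$, integration by parts gives \eqref{identity} for $w$, with the
last term replaced by $\Re\int \bar G(2\nabla a\cdot\nabla w+w\Delta a)\,dx$.
Apply this to spatial mollifications $w$ of $u$ and $G$ of $F(u)$, and integrate
in time. One can pass to the limit because $u \in C^0_tH^1_{\rm loc}$ and
$F(u) \in L^2_{t,x}$. Then use
$\Re(\overline{F(u)}\nabla u)=\frac{1}{2^*}\nabla|u|^{2^*}$ and
$1-\frac{2}{2^*}=\frac2n$. The mass identity above is justified in the same way.}
\begin{equation}\label{identity}
 M'(t) = \int_{\R^n} 2(\partial_j\partial_ka)\Re(\partial_j\bar u\,\partial_ku)
 - \frac12(\Delta^2a)|u|^2 + \frac2n(\Delta a)|u|^{2^*}\,dx .
\end{equation}
We use it to control the quantity
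\[
 g(t) := \int_{\R^n}|u(t,x)|^{\frac{2(n+1)}{n-2}}\,dx .
\]
The computation is the usual one, except that we bound the boundary terms by the
local mass rather than by the energy.

\begin{lemma}\label{morawetz}
There is a constant $C_0$, depending only on $n$, such that with
$A := C_0E^{(n-1)/(n-2)}$ we have
\[
 \int_s^{t_0} g(t)\,dt \leq
 A\big(E^{-1/2}\|u(t_0)\|_{L^2(|x|<1)} + (t_0-s)\big)
\]
whenever $t_- \leq s \leq t_0 \leq t_+$.
\end{lemma}

\begin{proof}
Take $a := \chi^2\omega$, where $\omega := (\eps^2+|x|^2)^{1/2}$ and $0<\eps<1$.
Then $|\nabla a| \lesssim \chi$, so $|M(t)| \lesssim E^{1/2}m(t)$. For
$|x| \leq 1/2$ the weight $a=\omega$ is convex, and
\[
 \Delta\omega = \frac{n-1}{\omega}+\frac{\eps^2}{\omega^3}, \qquad
 -\Delta^2\omega = \frac{(n-1)(n-3)}{\omega^3}+\frac{6(n-3)\eps^2}{\omega^5}
 +\frac{15\eps^4}{\omega^7} \geq 0 .
\]
For $1/2 \leq |x| \leq 1$ the derivatives of $a$ are bounded uniformly in $\eps$,
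so by \eqref{energy} this region contributes $O(E)$ to \eqref{identity}. Hence
\[
 \int_{|x| \leq 1/2}\frac{|u(t,x)|^{2^*}}{\omega}\,dx \leq M'(t)+CE .
\]
Integrate over $[s,t_0]$ and let $\eps \to 0$. Adding the region $|x|>1/2$, which
is controlled by \eqref{energy}, and then using \eqref{mass}, we find
\begin{align*}
 \int_s^{t_0}\!\!\int_{\R^n}\frac{|u|^{2^*}}{|x|}\,dx\,dt
 &\lesssim E^{1/2}(m(s)+m(t_0))+E(t_0-s)\\
 &\lesssim E^{1/2}m(t_0)+E(t_0-s).
\end{align*}
Finally, \eqref{radial} gives
$|u|^{2(n+1)/(n-2)} \lesssim E^{1/(n-2)}|u|^{2^*}/|x|$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\eta$ and $A$ be as in Lemmas \ref{small} and \ref{morawetz}, and set
\[
 \mu := c_1E^{-\kappa}, \qquad K := 5\mu^{-2}.
\]
Here $0<c_1 \leq 1$ depends only on $n$, and will be fixed at the end of the
proof of Proposition \ref{restart}. Define free solutions on $\R\times\R^n$ by
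\[
 u_\pm(t) := e^{i(t-t_\pm)\Delta}u(t_\pm).
\]

We first locate a ball which carries little mass for its size.

\begin{lemma}\label{radius}
For every $t_0 \in [t_-,t_+]$ and $L>0$ there is a radius $R \in [e^{-K}L,L]$
such that
\begin{equation}\label{good}
 \|u(t_0)\|_{L^2(|x|<R)} \leq \mu E^{1/2}R .
\end{equation}
\end{lemma}

\begin{proof}
By Fubini's theorem and \eqref{energy},
\[
 \int_0^\infty \frac{\|u(t_0)\|_{L^2(|x|<R)}^2}{R^2}\,\frac{dR}{R}
 = \frac12\int_{\R^n}\frac{|u(t_0,x)|^2}{|x|^2}\,dx \leq 4E .
\]
If \eqref{good} failed throughout $[e^{-K}L,L]$, the left side would be at least
$K\mu^2E=5E$.
\end{proof}

The next proposition is the main step. Given one such ball, it finds a slightly
earlier time from which the free evolution of $u$ stays close to $u_-$ for a
while, whatever has happened in between.

\begin{proposition}\label{restart}
Suppose that $t_0 \in [t_-,t_+]$ and $R>0$ satisfy \eqref{good}. Then there is a
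time $t_1 \in [t_-,t_0]$ with $t_0-t_1 \leq \mu R^2$ such that
$u_1(t) := e^{i(t-t_1)\Delta}u(t_1)$ obeys
\[
 \|\nabla(u_1-u_-)\|_{L^q_{t,x}([t_1,\,t_0+\mu R^2])} \leq \eta .
\]
\end{proposition}

\begin{proof}
The statement is invariant under \eqref{scaling}, so we may take $t_0=0$ and
$R=1$. Let $t_1$ be a point at which the continuous function
\[
 H(t) := \int_t^0 g(s)\,ds - 2A|t|, \qquad t_- \leq t \leq 0,
\]
attains its maximum. By Lemma \ref{morawetz} and \eqref{good},
\[
 0 = H(0) \leq H(t_1) \leq A(\mu+|t_1|)-2A|t_1|,
\]
so $|t_1| \leq \mu$. Moreover, the inequality $H(\tau) \leq H(t_1)$ says that
\begin{equation}\label{sun}
 \int_\tau^{t_1} g(s)\,ds \leq 2A(t_1-\tau)
 \qquad \text{for all } \tau \in [t_-,t_1].
\end{equation}

Put $v := u_1-u_-$. By \eqref{energy} and \eqref{duhamel},
\begin{equation}\label{v}
 \|\nabla v(t)\|_2 \lesssim E^{1/2}, \qquad
 v(t) = -i\int_{t_-}^{t_1}e^{i(t-s)\Delta}F(u(s))\,ds .
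\end{equation}
Define $r \in (2,\infty]$ and $\gamma$ by
\[
 \frac1r = \frac12-\frac{2}{n+1}, \qquad
 \gamma := n\Big(\frac12-\frac1r\Big) = \frac{2n}{n+1} > 1;
\]
thus $r=\infty$ when $n=3$. The chain rule and H\"older's inequality give, for
almost every $s$,
\[
 \|\nabla F(u(s))\|_{r'} \lesssim
 \big\||u(s)|^{\frac{4}{n-2}}\big\|_{\frac{n+1}{2}}\|\nabla u(s)\|_2
 \lesssim E^{1/2}g(s)^{\frac{2}{n+1}} .
\]
So for $t>t_1$ the dispersive estimate \eqref{dispersive} yields
\[
 \|\nabla v(t)\|_r \lesssim
 E^{1/2}\int_{t_-}^{t_1}(t-s)^{-\gamma}g(s)^{\frac{2}{n+1}}\,ds .
\]
To bound this integral, note that by \eqref{sun} and H\"older's inequality
\[
 \int_{\max(\tau,t_-)}^{t_1}g(s)^{\frac{2}{n+1}}\,ds
 \leq (2A)^{\frac{2}{n+1}}(t_1-\tau) \leq (2A)^{\frac{2}{n+1}}(t-\tau)
 \qquad \text{for all } \tau \leq t_1 .
\]
Writing $(t-s)^{-\gamma}=\gamma\int_{-\infty}^s(t-\tau)^{-\gamma-1}\,d\tau$ and
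exchanging the integrals, we obtain
\begin{equation}\label{vr}
 \|\nabla v(t)\|_r \lesssim
 E^{1/2}A^{\frac{2}{n+1}}\int_{-\infty}^{t_1}(t-\tau)^{-\gamma}\,d\tau
 \lesssim E^{1/2}A^{\frac{2}{n+1}}(t-t_1)^{-\frac{n-1}{n+1}} .
\end{equation}

Now interpolate between \eqref{vr} and the $L^2$ bound in \eqref{v}. We have
$\frac1q=\frac{1-\theta}{2}+\frac{\theta}{r}$ with $\theta=\frac{n+1}{2(n+2)}$,
and $q\theta=\frac{n+1}{n}$. Therefore
\[
 \|\nabla v(t)\|_q^q \lesssim E^{q/2}A^{2/n}(t-t_1)^{-\frac{n-1}{n}} .
\]
The singularity at $t=t_1$ is integrable, and $[t_1,\mu]$ has length at most
$2\mu$. Since $\eta^q=c_0^qE^{-p/n}$ and $\frac q2+\frac pn=\frac p2$, we conclude
that
\[
 \eta^{-q}\|\nabla v\|_{L^q_{t,x}([t_1,\mu])}^q
 \lesssim \big(E^{np/2}A^2\mu\big)^{1/n} \lesssim c_1^{1/n},
\]
where the last step uses $\kappa=\frac{np}{2}+\frac{2(n-1)}{n-2}$. The implied
constants do not depend on $c_1$, so we may fix $c_1$ small enough that the left
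side is at most $1$.
\end{proof}

This controls $u$ on any interval where $u_-$ and $u_+$ are both small.

\begin{corollary}\label{interval}
Let $I \subseteq [t_-,t_+]$ be a compact interval such that
$\|\nabla u_\pm\|_{L^q_{t,x}(I)} \leq \eta$ for both signs. Then
\[
 \|u\|_{L^p_{t,x}(I)}^p \leq 2(1+\mu^{-1}e^{2K}).
\]
\end{corollary}

\begin{proof}
Write $|I|=2L^2$ with $L>0$, and let $t_0$ lie in the later half of $I$. Choose
$R \in [e^{-K}L,L]$ by Lemma \ref{radius}, and then $t_1$ by Proposition
\ref{restart}. Since $0 \leq t_0-t_1 \leq \mu R^2 \leq L^2$, we have $t_1 \in I$.
On the interval $I \cap [t_1,t_0+\mu R^2]$, the triangle inequality bounds the
$L^q_{t,x}$ norm of $\nabla u_1$ by $2\eta$. Lemma \ref{small} applies on this
interval, and gives in particular
\[
 \|u\|_{L^p_{t,x}(I \cap [t_0,\,t_0+\mu e^{-2K}L^2])} \leq 1 .
\]
The later half of $I$ has length $L^2$, so it is covered by at most
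$1+\mu^{-1}e^{2K}$ intervals of this form. For the earlier half, apply the same
argument to the solution $\overline{u(-t,x)}$, for which the roles of $u_-$ and
$u_+$ are exchanged.
\end{proof}

We can now finish. By \eqref{strichartz} and \eqref{energy},
\[
 \int_{t_-}^{t_+}\|\nabla u_-(t)\|_q^q+\|\nabla u_+(t)\|_q^q\,dt
 \lesssim E^{q/2}.
\]
Hence $[t_-,t_+]$ can be cut into $O(1+E^{q/2}\eta^{-q})=O(E^{p/2})$ intervals,
on each of which this integral is at most $\eta^q$. Applying Corollary
\ref{interval} to each of them and summing, we get
\[
 \|u\|_{L^p_{t,x}([t_-,t_+])}^p \lesssim E^{p/2}\mu^{-1}\exp(10\mu^{-2})
 \leq C\exp(CE^{2\kappa}).
\]
The proof of Theorem \ref{main} is complete. \qed

\begin{remark}
Spherical symmetry enters only through \eqref{radial}, in the last line of the
proof of Lemma \ref{morawetz}. The only loss that is not polynomial in $E$ is the
choice of radius in Lemma \ref{radius}. We do not know whether the bound in
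Theorem \ref{main} can be made polynomial, a question raised in \cite{tao}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bourgain} J. Bourgain, \emph{Global wellposedness of defocusing critical
nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc.
\textbf{12} (1999), 145--171.

\bibitem{bourgain-book} J. Bourgain, \emph{Global solutions of nonlinear
Schr\"odinger equations}, Amer. Math. Soc. Colloq. Publ. \textbf{46}, 1999.

\bibitem{bulut} A. Bulut, \emph{Blow-up criteria below scaling for defocusing
energy-supercritical NLS and quantitative global scattering bounds},
arXiv:2001.05477.

\bibitem{caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant
Lecture Notes in Mathematics \textbf{10}, Amer. Math. Soc., 2003.

\bibitem{cw} T. Cazenave and F. B. Weissler, \emph{The Cauchy problem for the
critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. \textbf{14}
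(1990), 807--836.

\bibitem{ckstt} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
\emph{Global well-posedness and scattering for the energy-critical nonlinear
Schr\"odinger equation in $\R^3$}, Ann. of Math. \textbf{167} (2008), 767--865.

\bibitem{dl} B. Dodson and S. Looi, \emph{Quantitative scattering for the
energy-critical wave equation on asymptotically flat spacetimes},
arXiv:2509.12424.

\bibitem{dm} B. Dodson and J. Murphy, \emph{A new proof of scattering below the
ground state for the 3d radial focusing cubic NLS}, Proc. Amer. Math. Soc.
\textbf{145} (2017), 4859--4867.

\bibitem{gsv} J. Ginibre, A. Soffer and G. Velo, \emph{The global Cauchy problem
for the critical non-linear wave equation}, J. Funct. Anal. \textbf{110} (1992),
96--130.

\bibitem{gv} J. Ginibre and G. Velo, \emph{Scattering theory in the energy space
for a class of nonlinear Schr\"odinger equations}, J. Math. Pures Appl.
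\textbf{64} (1985), 363--401.

\bibitem{grillakis} M. Grillakis, \emph{On nonlinear Schr\"odinger equations},
Comm. Partial Differential Equations \textbf{25} (2000), 1827--1844.

\bibitem{km} C. Kenig and F. Merle, \emph{Global well-posedness, scattering and
blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in
the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{kv} R. Killip and M. Visan, \emph{Nonlinear Schr\"odinger equations at
critical regularity}, in: Evolution equations, Clay Math. Proc. \textbf{17},
Amer. Math. Soc., 2013, 325--437.

\bibitem{ls} J. E. Lin and W. Strauss, \emph{Decay and scattering of solutions of
a nonlinear Schr\"odinger equation}, J. Funct. Anal. \textbf{30} (1978),
245--263.

\bibitem{riesz} F. Riesz, \emph{Sur un th\'eor\`eme de maximum de MM. Hardy et
Littlewood}, J. London Math. Soc. \textbf{7} (1932), 10--13.

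\bibitem{rv} E. Ryckman and M. Visan, \emph{Global well-posedness and scattering
for the defocusing energy-critical nonlinear Schr\"odinger equation in
$\R^{1+4}$}, Amer. J. Math. \textbf{129} (2007), 1--60.

\bibitem{strichartz} R. Strichartz, \emph{Restrictions of Fourier transforms to
quadratic surfaces and decay of solutions of wave equations}, Duke Math. J.
\textbf{44} (1977), 705--714.

\bibitem{tao-focusing} T. Tao, \emph{On the asymptotic behavior of large radial
data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ.
\textbf{1} (2004), 1--48.

\bibitem{tao} T. Tao, \emph{Global well-posedness and scattering for the
higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial
data}, New York J. Math. \textbf{11} (2005), 57--80.

\bibitem{visan} M. Visan, \emph{The defocusing energy-critical nonlinear
Schr\"odinger equation in higher dimensions}, Duke Math. J. \textbf{138} (2007),
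281--374.

\end{thebibliography}

\end{document}
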